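\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Recovering affine DG-schemes from their formal deformation theory}
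\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic $0$, connected quasi-smooth affine DG-schemes are classified by the DG-Lie algebras controlling their deformations, with exactly one exceptional pair. The same holds for reduced smoothable affine schemes of positive dimension, and it fails for certain non-smoothable curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative DG-algebra in non-positive degrees over an algebraically closed field $\K$ of characteristic $0$, and let $L_R$ be the DG-Lie algebra of derivations of a cofibrant resolution. Hinich \cite{Hin} showed that $L_R$ governs the deformations of $R$. Manetti and Meazzini \cite{MM} derived this from an intrinsic, homotopy invariant notion of deformation. By the theorem of Pridham and Lurie \cite{Pri,DAGX}, the quasi-isomorphism class of $L_R$ is equivalent to the whole formal derived moduli problem of $R$. We ask how much is lost in the passage from $R$ to $L_R$. Here $L_R$ is an abstract DG-Lie algebra over $\K$: its module structure and its action on the resolution are forgotten.

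Two classical groups of results bear on this question. The first concerns vector fields, that is $H^0(L_R)$. It begins with Shanks and Pursell \cite{SP} and continues with \cite{Gra,Skr,HM}; in particular Siebert \cite{Sie} proved that normal affine varieties are classified by their Lie algebras of vector fields. Normality cannot be dropped. If four general points of the affine line are glued in pairs, the three resulting nodal curves have the same vector fields and are not isomorphic.

The second group concerns $H^1(L_R)$. Wirthm\"uller \cite{Wir} proved that an isolated complete intersection singularity of given dimension is determined by the discriminant of its miniversal deformation; see \cite{dPGW} for map germs. The theorems of Mather--Yau \cite{MY} and Gaffney--Hauser \cite{GH} recover a singularity from its first order deformations, but they take as given the module structure over the ambient ring.

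Our starting point is that a quasi-isomorphism of DG-Lie algebras transports formal families, together with the relative $H^0$ and $H^1$ of each family. The total space of a suitable family is regular, however singular its central fibre may be. We therefore reconstruct the total space first, and then take the derived fibre. In positive relative dimension this is done from $H^0$, and otherwise from $H^1$.

The first main result (Theorem~\ref{thm.main}) is a complete answer for quasi-smooth DG-algebras, that is, for derived zero loci of functions on smooth affine varieties. \emph{Two connected quasi-smooth DG-algebras have quasi-isomorphic DG-Lie algebras if and only if they are quasi-isomorphic, except for the pair formed by the dual numbers in degree $0$ and the dual numbers in degree $-1$.} The statement is global, and it allows any virtual dimension, nilpotents and non-isolated singularities. It covers all connected affine local complete intersections and derived critical loci.

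The second main result (Theorem~\ref{thm.smoothable} and Corollary~\ref{cor.smoothable}) goes beyond complete intersections. Connected reduced affine schemes of positive dimension are classified by their DG-Lie algebras if they are smoothable, or if they are $S_2$ and complete intersections in codimension one.

The third (Theorem~\ref{thm.lines}) shows that some such hypothesis is necessary. The DG-Lie algebra of $26$ very general lines through the origin of $\mathbb{C}^{11}$ is formal and independent of the lines, although these curves have $140$ moduli. Thus non-isomorphic reduced curves can have the same derived deformation theory.

In the two positive results both objects are assumed to lie in the stated class. We do not settle the case of smoothable fat points, nor that of arbitrary DG-algebras with perfect cotangent complex.

\section{Notation and preliminary results}

All DG-algebras are commutative and concentrated in non-positive degrees. We write $\simeq$ for a chain of quasi-isomorphisms. A DG-algebra $R$ is \emph{of finite type} if it has a semifree resolution with finitely many generators in each degree. It is \emph{connected} if $X=\Spec H^0(R)$ is connected and non-empty. The notation $x\in X$ always refers to a closed point.

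Given a ring $P$ and $f\in P^c$, the Koszul algebra is
\[ K(P;f)=P[\eta_1,\dots,\eta_c],\qquad \deg\eta_i=-1,\quad d\eta_i=f_i. \]

\begin{definition}
A DG-algebra $R$ of finite type is \textbf{quasi-smooth} if the fibre of its cotangent complex at every $x\in X$ has cohomology only in degrees $-1$ and $0$. If $R$ is connected, the Euler characteristic of this fibre is independent of $x$ and is called the \textbf{virtual dimension} $\vdim R$.
\end{definition}

The three lemmas of this section are standard.

\begin{lemma}\label{lem.koszul}
Let $R$ be connected and quasi-smooth. Then $R\simeq K(P;f)$ for some smooth finitely generated domain $P$, and $L_R\simeq\Der^*_{\K}(K(P;f))$.
\end{lemma}

\begin{proof}
Take $R$ semifree, and put $Q=R^0$ and $H=H^0(R)=Q/I$. The fibres of $\mathbb{L}_{R/Q}\otimes_RH$ are concentrated in degree $-1$. Hence this complex is $N[1]$, where $N$ is a projective quotient of $R^{-1}\otimes_QH=H^c$, and $N$ maps onto $I/I^2$.

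A splitting of this quotient lifts to a decomposition $Q_1^c=E\oplus E'$ over an \'etale $Q$-algebra $Q_1$ with $Q_1/IQ_1=H$, where $E$ lifts $N$. After localizing $Q_1$ we have $d(E)=IQ_1$, by Nakayama's lemma. The morphism $\Sym_{Q_1}(E[1])\to Q_1\otimes_QR\simeq R$ is then bijective on $H^0$ and has trivial relative cotangent complex. Such a morphism is a quasi-isomorphism \cite[Cor.~7.4.3.4]{HA}. Now take $P=\Sym_{Q_1}(E')$, extend the differential to $E'[1]$ by the inclusion $E'\subset P$, and keep the component of $\Spec P$ containing $X$.

Let $\widetilde K\to K=K(P;f)$ be a surjective cofibrant resolution. The maps
\[ \Der^*(\widetilde K,\widetilde K)\longrightarrow\Der^*(\widetilde K,K)\longleftarrow\Der^*(K,K) \]
are quasi-isomorphisms, since $\Omega_{\widetilde K}$ and $\Omega_K$ are K-projective models of the cotangent complex, and the first map is surjective. Their fibre product is a DG-Lie algebra mapping quasi-isomorphically to both ends.
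\end{proof}

If $n=\dim P$, then $\vdim R=n-c$ and $H^1(L_R)$ is the cokernel of the Jacobian map $Df\colon\Der_{\K}(P,H^0(R))\to H^0(R)^c$. Therefore
\begin{equation}\label{eq.fibre}
\dim H^1(L_R)\otimes\K(x)=\dim T_xX-\vdim R,\qquad x\in X.
\end{equation}

Throughout the paper $S=\K[[s]]$, with $s=(s_1,\dots,s_m)$. For a DG-Lie algebra $L$ and a Maurer--Cartan element $\xi\in(s)L^1[[s]]$ we put
\[ L_\xi=(L[[s]],\,d+[\xi,-]),\qquad \kappa_j=[\de\xi/\de s_j]\in H^1(L_\xi). \]
Power series are formed degree by degree. The $\kappa_j$ are the Kodaira--Spencer classes.

\begin{lemma}\label{lem.transport}
Fix a chain of quasi-isomorphisms between $L$ and $L'$. Let $\xi\equiv\sum s_jv_j$ modulo $(s)^2$ be a Maurer--Cartan element for $L$, and let $v_j'\in L'^1$ be cocycles whose classes correspond to those of the $v_j$. Then there are a Maurer--Cartan element $\xi'\equiv\sum s_jv_j'$ for $L'$ and an isomorphism $H^*(L_\xi)\cong H^*(L'_{\xi'})$ of graded Lie algebras over $S$ preserving the Kodaira--Spencer classes.
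\end{lemma}

\begin{proof}
A single quasi-isomorphism $\varphi\colon L\to L'$ gives a map $L_\xi\to L'_{\varphi(\xi)}$ preserving the $\kappa_j$. This map is a quasi-isomorphism because the $(s)$-adic filtrations are complete. Moreover $\varphi$ is bijective on gauge classes of Maurer--Cartan elements \cite{GM,Yek}.

A gauge transformation with $d+\xi_1=e^a(d+\xi)e^{-a}$ gives an isomorphism $e^{\ad a}\colon L_\xi\to L_{\xi_1}$. Differentiating this equality with respect to $s_j$ shows that $\de\xi_1/\de s_j-e^{\ad a}(\de\xi/\de s_j)$ is a coboundary of $L_{\xi_1}$. Thus we can move along the chain in both directions. A last gauge transformation adjusts the linear terms.
\end{proof}

Now let $R$ be a Koszul algebra as in Lemma~\ref{lem.koszul}, or a semifree algebra with finitely many generators in each degree. Put $P=R^0$ and $L=\Der^*_{\K}(R)$. A Maurer--Cartan element defines $R_\xi=(R[[s]],d+\xi)$ and $\sA=H^0(R_\xi)$. The ring $\sA$ is a quotient of $P[[s]]$. It is $(s)$-adically complete, its maximal ideals correspond to the points of $X$, and its spectrum is connected if $X$ is.

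\begin{lemma}\label{lem.twisted}
If $R_\xi$ has no negative cohomology, then $L_\xi\to\Der^*_S(R_\xi,\sA)$ is a quasi-isomorphism. In particular $H^0(L_\xi)=\Der_S(\sA)$ as Lie algebras over $S$.
\end{lemma}

\begin{proof}
The module $\Omega$ of continuous differentials of $R_\xi$ over $S$ is K-projective, as one sees by filtering it by the degree of the generators. Apply $\Hom^*(\Omega,-)$ to the quasi-isomorphism $R_\xi\to\sA$.
\end{proof}

\begin{example}[The exceptional pair]\label{ex.exception}
Let $\K[\eta]=K(\K;0)$. Its derivations have basis $\eta\de_\eta,\de_\eta$, with zero differential and $[\eta\de_\eta,\de_\eta]=-\de_\eta$. For $\K[z]/(z^2)\simeq K(\K[z];z^2)$, the cocycles $\frac12z\de_z+\eta\de_\eta$ and $\de_\eta$ satisfy the same relation and give a basis of the cohomology. Hence $L_{\K[\eta]}\simeq L_{\K[z]/(z^2)}$.
\end{example}

\section{Lie algebras of derivations}

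This section contains a theorem of Shanks--Pursell type over a base ring. It is modelled on \cite{Gra,Skr,Sie}; see \cite{Wag} for a use of such theorems in families of curves. We need a version in which one of the two rings is not known to be reduced, and we prove it directly. Alternating sums of operators like the one below also appear in \cite{BF}.

\begin{lemma}\label{lem.identity}
Let $A$ and $B$ be commutative $S$-algebras, with $A$ a domain and $\Der_S(A)\neq0$. Let $\theta\colon\Der_S(B)\to\Der_S(A)$ be an isomorphism of Lie algebras over $S$. Then there is a unique morphism of $S$-algebras $\chi\colon B\to\Frac A$ such that
\[ \theta(b\zeta)=\chi(b)\theta(\zeta),\qquad b\in B,\ \zeta\in\Der_S(B). \]
\end{lemma}

\begin{proof}
Fix $b\in B$. For $\zeta\in\Der_S(B)$ consider the following operator on $\Der_S(B)$:
\[ Q(\zeta)=\ad(b^2\zeta)\ad(\zeta)-2\ad(b\zeta)^2+\ad(\zeta)\ad(b^2\zeta). \]
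Put $D=\ad\zeta$ and $\lambda=\zeta(b)$, and let $E$ be the $B$-linear operator $\delta\mapsto\delta(b)\zeta$. Then
\[ \ad(b\zeta)=bD-E,\quad \ad(b^2\zeta)=b^2D-2bE,\quad Db=bD+\lambda,\quad E^2=\lambda E. \]
Expanding gives $Q(\zeta)=-4\lambda E$. Replacing $\zeta$ by $\lambda\zeta$ gives $Q(\lambda\zeta)=-4\lambda^3E$, so
\begin{equation}\label{eq.identity}
Q(\zeta)^2=-4\,Q(\lambda\zeta).
\end{equation}
The left side is a combination of products of four adjoint operators, and the right side is a combination of products of two.

Transport \eqref{eq.identity} by $\theta$, and take the commutator four times with multiplication by $a\in A$. Since $[\ad\delta,a]$ is multiplication by $\delta(a)$, the right side becomes zero. The left side becomes multiplication by $96(u_0u_2-u_1^2)^2$, where
\[ u_i(\zeta,a)=\theta(b^i\zeta)(a). \]
The module $\Der_S(A)$ is non-zero and torsion-free, so $u_0u_2=u_1^2$.

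The $u_i$ are $\Q$-bilinear. Fix one argument and let the other vary in a finite dimensional $\Q$-subspace. We obtain an identity between linear forms with coefficients in $\Frac A$, and unique factorization shows that $u_1$ is a scalar multiple of $u_0$. Thus $u_1=0$ wherever $u_0=0$, and elsewhere the ratio $u_1/u_0$ does not change when only one argument changes.

If $u_0(\zeta,a)\neq0$ and $u_0(\zeta',a')\neq0$, a suitable rational combination $\zeta''$ of $\zeta,\zeta'$ has both $u_0(\zeta'',a)\ne0$ and $u_0(\zeta'',a')\neq0$. So the ratio is a constant $\chi(b)$. It is uniquely determined by the required formula, which implies that $\chi$ is a morphism of $S$-algebras.
\end{proof}

\begin{proposition}\label{prop.PS}
In Lemma~\ref{lem.identity}, assume that $A$ and $B$ are Noetherian, that their modules of $S$-derivations are finitely generated, and that $A$ is normal. Then $\chi$ is a finite morphism $B\to A$. The elements $\delta(\chi(b))$, for $\delta\in\Der_S(A)$ and $b\in B$, generate an ideal of $A$ contained in $\chi(B)$.
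\end{proposition}

\begin{proof}
Each $\chi(b)$ preserves the finitely generated torsion-free module $\Der_S(A)$. It is therefore integral over $A$, and belongs to $A$. For $\delta\neq0$, the $B$-module $A\cong A\delta$ embeds in $\Der_S(B)$, so $\chi$ is finite.

Applying $\theta$ to $[\zeta,b\zeta']-b[\zeta,\zeta']=\zeta(b)\zeta'$ gives $\theta(\zeta)(\chi(b))=\chi(\zeta(b))$. Hence the elements $\delta(\chi(b))$ lie in $\chi(B)$. Their sums already form an ideal, because $\Der_S(A)$ is an $A$-module.
\end{proof}

\section{Generic deformations of quasi-smooth algebras}\label{sec.generic}

In this section $R=K(P;f)$ is connected, $P$ is a smooth domain of dimension $n$, and $f\in P^c$. Since $L=\Der^*_{\K}(R)$ has $L^1=P^c$ and $L^2=0$, every $\xi\in(s)L^1[[s]]$ is a Maurer--Cartan element. Writing $F=f+\xi$, we have $R_\xi=K(P[[s]];F)$ and $\sA=P[[s]]/(F)$.

Fix a finite set of algebra generators of $P$, and let $e_1,\dots,e_c$ be the standard basis of $P^c$.

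\begin{definition}
The family $\xi\equiv\sum s_jv_j$ modulo $(s)^2$ is \textbf{generic} if the $v_j$ include all the vectors $pe_i$, where $p$ is a monomial of degree at most $3$ in the generators. It is \textbf{linear} if $\xi=\sum s_jv_j$.
\end{definition}

For a generic family, linear combinations of the $v_j$ realize arbitrary $1$-jets at any two distinct points of $\Spec P$.

When $n=c$, let $J\subset\sA$ be the ideal generated locally by $\det DF$. Here $D$ differentiates along $\Spec P$ only. We put
\[ M=H^1(L_\xi),\qquad \Oh=\begin{cases}\sA&\text{if }n<c,\\ \sA/J&\text{if }n=c.\end{cases} \]

\begin{lemma}\label{lem.generic}
Let $\xi$ be generic.
\begin{enumerate}
\item $\sA$ is a regular domain of dimension $m+n-c$, and $R\simeq K(\sA;s)$.
\item $H^0(L_\xi)=\Der_S(\sA)$ and $M$ are the kernel and the cokernel of the map $DF\colon\Der_{\K}(P,\sA)\to\sA^c$. The classes $\kappa_j=[\de F/\de s_j]$ generate $M$ over $\sA$.
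\item If $n\le c$ and $R\not\simeq\K$, then $\Oh$ is a normal domain and $M$ is a non-zero torsion-free $\Oh$-module.
\item If $n=c$ and $R\not\simeq\K$, then $J$ is invertible and contained in the radical of $(s)$. The $\Oh$-module $M$ has rank one, and it is invertible if $\Oh$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be local coordinates centred at $x\in X$. By genericity the elements
\[ z_k,\qquad F_i,\qquad \frac{\de F_i}{\de z_k}-\frac{\de f_i}{\de z_k}(x) \]
are part of a regular system of parameters of $P[[s]]$ at $x$. So $\sA$ is regular and $R_\xi\to\sA$ is a quasi-isomorphism. Adjoining Koszul variables for $s$ gives quasi-isomorphisms $R\leftarrow K(R_\xi;s)\to K(\sA;s)$. This proves (1). Item (2) follows from Lemma~\ref{lem.twisted} and Nakayama's lemma.

We also see that the completion of $\sA$ at $x$ is a power series ring over the completed local ring of the space of $c\times n$ matrices at $Df(x)$, with $DF$ as the generic matrix. For $n<c$, the cokernel of the generic matrix is torsion-free of rank $c-n$. For $n=c$, the hypersurface $\det=0$ is normal and is singular exactly in corank at least two. On this hypersurface the cokernel is torsion-free of rank one, and it is invertible in corank one. See \cite{BV} for these facts.

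Finally, if $n=c$ and $\det Df(x)\neq0$, then $x$ is an isolated reduced point and $R\simeq\K$ by connectedness. Otherwise $J$ vanishes at every point of $X$, so $\Spec\Oh$ is connected. This gives (3) and (4).
\end{proof}

The next lemma shows that the $S$-module $M$ remembers the ring $\Oh$. Its geometric content, that the critical locus is birational to the discriminant, is also basic in \cite{Wir,dPGW}.

\begin{lemma}\label{lem.birational}
Assume that $n\le c$, that $R\not\simeq\K$, and that $\xi$ is generic and linear.
\begin{enumerate}
\item The map $S\to\Oh$ is not injective.
\item Every $S$-linear endomorphism of $M$ is $\Oh$-linear, and $\Der_S(\Oh)=0$.
\item If $\sB\subset\Oh$ is a normal Noetherian $S$-subalgebra over which $M$ is finitely generated, then $\sB=\Oh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset\Spec P\times\mathbb{A}^m$ be defined by $F=0$, together with $\det DF=0$ when $n=c$. Locally over $\Spec P$ it is a product, whose fibre is an affine space or an affine space times the determinantal hypersurface. So $Z$ is integral. Its codimension $e$ is $c$ or $c+1$ respectively, and in both cases $e>n$. The ring $\Oh$ is the $(s)$-adic completion of $\K[Z]$, and contains $\K[Z]$. Item (1) follows from $\dim Z=n+m-e<m$.

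The conditions imposed on $s$ at two distinct points of $\Spec P$ are independent. So the pairs of distinct points of $Z$ with the same image in $\mathbb{A}^m$ form a set of dimension at most $2n+m-2e<\dim Z$. Hence $Z\to\mathbb{A}^m$ is generically injective, and thus birational onto its image. Every $p\in P$ therefore satisfies a relation
\begin{equation}\label{eq.ratio}
ap=b\ \text{ in }\Oh,\qquad a,b\in\K[s],\quad a\neq0\text{ in }\Oh.
\end{equation}
By torsion-freeness, an $S$-linear endomorphism of $M$ commutes with $p$, and an $S$-derivation of $\Oh$ kills $p$. Since $S$-linear maps are $(s)$-adically continuous and $\K[Z]$ is dense in $\Oh$, this proves (2).

In (3), $\Oh$ embeds in $M$ as a module, so it is finite over $\sB$. Let $\sB[P]$ be the subring generated by $\sB$ and the image of $P$. We have $\Oh=\sB[P]+(s)\Oh$, hence $\Oh=\sB[P]$ by Nakayama's lemma. By \eqref{eq.ratio} this ring lies in $\Frac\sB$, and we conclude by normality.
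\end{proof}

We denote by $G^*$ the adjugate of a square matrix $G$.

\begin{lemma}\label{lem.small}
Assume that $n\le c$.
\begin{enumerate}
\item If $H^1(L)=0$, then $R\simeq\K$. If $\dim_{\K}H^1(L)=1$, then $R\simeq\K[\eta]$ or $R\simeq\K[z]/(z^2)$.
\item Let $n=c$ and $\dim_{\K}H^1(L)\ge2$. In local coordinates at $x\in X$, every $w\in T_xX$ satisfies
\[ \de_w\det Df=0,\qquad Df(x)^*\,D^2f(x)(w,w)=0. \]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.fibre}, the support of $H^1(L)$ is all of $X$ unless $R\simeq\K$. If $\dim H^1(L)=1$, then $X$ has a single point $x$, and $\dim T_xX+c-n=1$. Completing at $x$ and eliminating variables gives $R\simeq K(\K;0)$ or $R\simeq K(\K[[z]];z^{k+1})$. In the second case $k=\dim H^1(L)=1$.

In (2), both equalities are clear if $Df(x)$ has corank at least two, since then $Df(x)^*=0$. In corank one, for $w\neq0$, we have $Df(x)^*=w\otimes\lambda$, where $\lambda$ is a linear form vanishing on the image of $Df(x)$. Both equalities then say that $\lambda(D^2f(x)(w,w))=0$. If this failed, the local ring of $X$ at $x$ would be $\K[z]/(z^2)$. Connectedness would give $R\simeq\K[z]/(z^2)$, contrary to the hypothesis.
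\end{proof}

\section{Reconstruction of quasi-smooth algebras}

Consider two connected Koszul algebras $R=K(P;f)$ and $R'=K(P';f')$, with generic families over the same ring $S$. The objects of Section~\ref{sec.generic} attached to $R'$ carry a prime.

In virtual dimension zero the module $M$ sees only the ramification divisor, so we first show that an isomorphism of ramification divisors extends. This is a global formal counterpart of results in \cite{Wir,dPGW}. The last step is a variant of Tougeron's implicit function theorem \cite{Tou}.

\begin{proposition}\label{prop.extension}
Assume that $\vdim R=\vdim R'=0$, that $H^1(L_R)$ and $H^1(L_{R'})$ have dimension at least $2$, and that the family of $R$ is linear. Then every isomorphism of $S$-algebras $\chi\colon\sA'/J'\to\sA/J$ lifts to an isomorphism of $S$-algebras $\sA'\to\sA$.
\end{proposition}

\begin{proof}
The ring $\sA$ is $J$-adically complete and $P'$ is smooth. So $\chi$ lifts to a morphism of $S$-algebras $\phi\colon P'[[s]]\to\sA$, with $\phi(F')\equiv0$ modulo $J$. We modify $\phi$ until $\phi(F')=0$.

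\emph{Step 1: we may assume that $\phi(F')\equiv0$ modulo $J^2$.} We can change $\phi$ modulo $J^2$ by any derivation $P'\to J/J^2$. The obstruction is therefore the class of $\phi(F')$ in $M'\otimes_{\Oh}J/J^2$, where $M'=\coker DF'$ is an $\Oh$-module through $\chi$.

Since $\det DF=0$ in $\Oh$, there is a non-zero $S$-derivation $k\colon\sA\to\Oh$. It does not vanish on $J$, because $\Der_S(\Oh)=0$. So it induces a non-zero linear map $J/J^2\to\Oh$. As $J/J^2$ is invertible and $M'$ is torsion-free, the resulting map $M'\otimes J/J^2\to M'$ is injective. It sends the obstruction to the class of $k(\phi(F'))=DF'(k\circ\phi)$, which is zero.

\emph{Step 2: any morphism of $S$-algebras $\psi\colon\sA'\to\sA/J^2$ lifting $\chi$ is surjective, and hence $\psi(J')=J/J^2$.} The morphism $\psi$ is finite and is bijective on closed points. It suffices to show that its closed fibres have no non-zero tangent vector. A tangent vector $w$ to such a fibre kills $s$, so it lies in $T_xX$. By Lemma~\ref{lem.small}(2) it kills $J$. It is then tangent to a fibre of the isomorphism $\chi$, so $w=0$. This argument is local on $X$.

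\emph{Step 3: locally on $X$, there is a unique lift $\phi$ of $\chi$ with $\phi(F')=0$.} We work on a small affine open subset of the formal spectrum of $\sA$, and keep the notation $\sA$ for its ring. We may assume that $\Spec P'$ has \'etale coordinates $z=(z_1,\dots,z_{n'})$ near the corresponding subset of $X'$.

Take $\phi$ as in Step 1, and put $G=\phi(DF')$ and $\delta=\det G$. By Step 2, $\delta$ generates $J$; in particular it is not a zero divisor. Write $\phi(F')=\delta^2e$. For $y\in\sA^{n'}$, let $\phi_y$ be the lift of $\chi$ with $\phi_y(z)=\phi(z)+\delta G^*y$. Taylor's formula gives
\[ \phi_y(F')=\delta^2\bigl(y-T(y)\bigr),\qquad T(y)=-e-q(G^*y)-\delta\,r(G^*y). \]
Here $q=\frac12\phi(D^2F')$ is quadratic, and $r$ is a power series whose coefficients tend $\delta$-adically to zero.

Let $\mathfrak r$ be the radical of $(s)\sA$; it contains $\delta$. By Lemma~\ref{lem.small}(2) for $R'$, the coefficients of the quadratic map $y\mapsto G^*q(G^*y)$ vanish at all closed points, so they lie in $\mathfrak r$. Thus $y\equiv y'$ modulo $\mathfrak r^l$ implies $G^*T(y)\equiv G^*T(y')$ modulo $\mathfrak r^{l+1}$. This in turn implies $T^2(y)\equiv T^2(y')$ modulo $\mathfrak r^{l+1}$. So $T^2$ is a contraction, and $T$ has exactly one fixed point. This proves existence.

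For uniqueness, let $\phi$ and $\widetilde\phi$ be two lifts killing $F'$. Use $\phi$ in the construction above, so that $e=0$, and write $\widetilde\phi(z)=\phi(z)+\delta w$. Taylor's formula shows that $Gw=\delta y$ for some $y$. Then $w=G^*y$ and $\widetilde\phi=\phi_y$. Both $y$ and $0$ are fixed by $T$, so $y=0$.

By uniqueness the local lifts glue to a morphism $\sA'\to\sA$. It is surjective by Step 2 and completeness. Both rings are domains of dimension $m$, so it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm.main}
Let $R$ and $R'$ be connected quasi-smooth DG-algebras. Then $L_R\simeq L_{R'}$ if and only if either $R\simeq R'$, or one of the two is quasi-isomorphic to $\K[z]/(z^2)$ and the other to $\K[\eta]$, where $\deg z=0$ and $\deg\eta=-1$.
\end{theorem}

\begin{proof}
One implication is homotopy invariance together with Example~\ref{ex.exception}. For the other, choose Koszul models by Lemma~\ref{lem.koszul}, and assume that $\vdim R\ge\vdim R'$.

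Choose a finite list of pairs $(v_j,v_j')$ of $1$-cocycles with corresponding classes, such that both the $v_j$ and the $v'_j$ include the vectors required for genericity. Put $\xi=\sum s_jv_j$, and take $\xi'$ as in Lemma~\ref{lem.transport}. Both families are generic, and the first is linear. We obtain an isomorphism $\Der_S(\sA')\cong\Der_S(\sA)$ of Lie algebras over $S$, and an identification $M=M'$ of $S$-modules under which $\kappa_j=\kappa'_j$. By Lemma~\ref{lem.generic}(1), an isomorphism of $S$-algebras $\sA\cong\sA'$ implies $R\simeq R'$.

\emph{Positive virtual dimension.} If $\vdim R>0$, then $\Der_S(\sA)=\ker DF\neq0$. Proposition~\ref{prop.PS} applies in both directions and gives morphisms $\sA'\to\sA$ and $\sA\to\sA'$. Their defining formulas show that they are mutually inverse.

From now on both virtual dimensions are at most zero. By Lemma~\ref{lem.small}(1) we may assume that $H^1(L_R)\cong H^1(L_{R'})$ has dimension at least $2$. The ring $\Oh'$ acts faithfully and $S$-linearly on $M$. By Lemma~\ref{lem.birational}(2) it acts $\Oh$-linearly.

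Suppose that every element of $\Oh'$ acts as a scalar from $\Frac\Oh$. These scalars preserve the finitely generated module $M$, so they lie in the normal ring $\Oh$. Lemma~\ref{lem.birational}(3) then gives
\begin{equation}\label{eq.OO}
\Oh'\cong\Oh\quad\text{as $S$-algebras.}
\end{equation}
We check that the action is scalar in each of the two remaining cases.

\emph{Negative virtual dimension.} Let $\vdim R<0$, so that $\Oh=\sA$ and $\Oh'=\sA'$. The kernels of $S\to\sA$ and $S\to\sA'$ both equal the annihilator $I$ of $M$, and $I\neq0$ by Lemma~\ref{lem.birational}(1). A non-zero $g\in I$ of minimal order has a partial derivative $g_l=\de g/\de s_l$ outside $I$.

Write $g=\sum a_iF_i$ in $P[[s]]$. Differentiating this equality shows that $(a_1,\dots,a_c)$ induces an $\sA$-linear map $\lambda\colon M\to\sA$ with $\lambda(\kappa_j)=g_j$ for all $j$. In the same way we get an $\sA'$-linear map $\lambda'\colon M\to\sA'$ with $\lambda'(\kappa_j)=g_j$.

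Fix $\nu\in M$. The endomorphism $\mu\mapsto\lambda'(\mu)\nu$ is $S$-linear, hence $\sA$-linear. It agrees with $\mu\mapsto\lambda(\mu)\nu$ on the generators $\kappa_j$, so the two are equal. Taking $\mu=b\kappa_l$, with $b\in\sA'$, we find
\[ g_l\,b\nu=\lambda(b\kappa_l)\,\nu. \]
Thus $b$ acts as the scalar $\lambda(b\kappa_l)/g_l$, and \eqref{eq.OO} is the required isomorphism.

\emph{Virtual dimension zero.} If $\vdim R=0$, then $M$ has rank one over $\Oh$. So the action is scalar and \eqref{eq.OO} holds.

Suppose that $\vdim R'<0$. Then $\Oh\cong\sA'$ is regular, so $M$ is invertible by Lemma~\ref{lem.generic}(4). Formula \eqref{eq.fibre} forces $T_xX'=0$ and $\vdim R'=-1$. Then $X'$ is a reduced point and $\dim H^1(L_{R'})=1$, which we have excluded. Therefore $\vdim R'=0$, and Proposition~\ref{prop.extension} completes the proof.
\end{proof}

\begin{corollary}
Two connected affine local complete intersections of finite type over $\K$, not necessarily reduced, are isomorphic if and only if their DG-Lie algebras are quasi-isomorphic.
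\end{corollary}

\section{Reconstruction of smoothable schemes}

We now turn to ordinary algebras which need not be complete intersections. A normal total space takes the place of the regular one.

\begin{definition}
A \textbf{normal deformation} of a finitely generated $\K$-algebra $A$ is a flat, $(s)$-adically complete algebra $\sA$ over some $S=\K[[s]]$, such that $\sA/(s)=A$ and $\sA$ is a normal ring. We call $A$ \textbf{smoothable} if it has a flat complete deformation $\sA$ in one variable $s$ with $\sA[1/s]$ regular.
\end{definition}

\begin{theorem}\label{thm.smoothable}
Let $A$ and $B$ be connected, reduced, finitely generated $\K$-algebras of positive dimension, both admitting a normal deformation. If $L_A\simeq L_B$, then $A\cong B$.
\end{theorem}

\begin{proof}
Let $\sA$ be a normal deformation of $A$. It is a domain and a quotient of a ring $\K[x][[s]]$, whose maximal ideals all have the same height. Since $s$ is a regular sequence, $A$ is equidimensional. The same holds for $B$.

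A semifree resolution of $A$ lifts to one of $\sA$ by perturbing its differential; see \cite[\S\S6--7]{MM} and pass to the limit. So $\sA$ comes from a Maurer--Cartan element. Transport this element to a resolution of $B$ by Lemma~\ref{lem.transport}. The perturbed resolution has no negative cohomology, by completeness, and its $H^0$ is an $S$-algebra $\sB$ with $\sB/(s)=B$. Lemma~\ref{lem.twisted} gives $\Der_S(\sB)\cong\Der_S(\sA)$.

Let $\mathfrak p\subset\sA$ correspond to a minimal prime of $A$. It is stable under $S$-derivations. Since $A$ is generically smooth and $\sA$ is flat, the module of continuous relative differentials is free of rank $\dim A>0$ at $\mathfrak p$. Hence some $\delta\in\Der_S(\sA)$ induces a non-zero derivation of $\sA/\mathfrak p$.

In particular Proposition~\ref{prop.PS} applies and gives a finite morphism $\chi\colon\sB\to\sA$. A non-zero derivation of $\sA/\mathfrak p$ cannot vanish on a subring over which $\sA/\mathfrak p$ is finite. So the ideal of Proposition~\ref{prop.PS} is not contained in $\mathfrak p$. Reducing modulo $(s)$, we obtain a finite morphism $B\to A$ whose image contains an ideal of $A$ with a non-zero-divisor. Thus $\Spec A\to\Spec B$ is finite and birational onto its image.

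By symmetry there is such a morphism in the other direction. The two schemes therefore have the same dimension and the same number of components, and both morphisms are finite and birational. Their composite $\tau\colon A\hookrightarrow B\hookrightarrow A$ extends to an automorphism of the total ring of fractions of $A$. The chain
\[ A\subset\tau^{-1}(A)\subset\tau^{-2}(A)\subset\cdots \]
lies in the normalization of $A$, so it stabilizes. Hence $\tau$ is surjective, and $B\to A$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop.normal}
A connected, reduced, finitely generated algebra $A$ has a normal deformation in each of the following cases:
\begin{enumerate}
\item $A$ is smoothable;
\item $A$ satisfies $S_2$ and is a complete intersection at every prime of height one.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), both $\sA[1/s]$ is regular and $\sA/(s)$ is reduced, so Serre's criterion applies.

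In (2), write $A=P/I$ with $P$ a polynomial ring. Being connected and $S_2$, the algebra $A$ has pure codimension, say $c$. Let $\Lambda$ be the finite set formed by the minimal primes of $A$ and its singular primes of height one. There are $f_1,\dots,f_c\in I$ and an element $h\in P$, lying in no prime of $\Lambda$, such that $I_h=(f_1,\dots,f_c)$. The Koszul complex of $f$ over $P_h$ is a resolution.

Extend the row $f$ to a row $g$ of generators of $I$. Write $g=fa$, where $a$ is a matrix over $P_h$ whose first $c$ columns form the identity. Let $\iota$ be the inclusion of the first $c$ coordinates, so that $a\iota=1$. If $\rho$ is a relation among the entries of $g$, then $a\rho=\beta f^T$ for a skew-symmetric matrix $\beta$ over $P_h$. For a row $t=(t_1,\dots,t_c)$ we get
\[ (f+t)a\,(\rho+\iota\beta t^T)=(f+t)\beta(f+t)^T=0. \]
Substitute $t=h^Ns$, with $N$ large enough to clear denominators in $a$ and in the matrices $\beta$ for a finite generating set of relations. All relations lift, so $\sA=P[[s]]/((f+h^Ns)a)$ is flat over $S$.

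The ring $\sA$ is regular at the smooth points of $\Spec A$. It is also regular at the points where $h\neq0$, since its equations there are $f_i+h^Ns_i$. Its singular locus is closed, by excellence \cite{Val}; let $\mathfrak j$ be the ideal of this locus. The zero set of $\mathfrak jA$ has codimension at least two. Hence either $\mathfrak j=\sA$, or $\mathfrak jA$ contains a regular sequence of length two, which lifts to one in $\mathfrak j$ by flatness. Serre's criterion shows that $\sA$ is normal.
\end{proof}

\begin{corollary}\label{cor.smoothable}
Let $A$ and $B$ be connected, reduced, finitely generated algebras of positive dimension, each satisfying one of the conditions of Proposition~\ref{prop.normal}. Then $L_A\simeq L_B$ if and only if $A\cong B$.
\end{corollary}

\section{Curves with the same DG-Lie algebra}

In this section $\K=\mathbb{C}$, and we show that Theorem~\ref{thm.smoothable} fails for arbitrary reduced curves. The curves we use are among Pinkham's non-smoothable examples \cite{Pin,Ste}.

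Let $\mathcal U\subset(\mathbb{P}^{10})^{26}$ be the open set of configurations which span $\mathbb{P}^{10}$ and impose independent conditions on quadrics. Their homogeneous coordinate rings $A$ form a flat family with Hilbert function $1,11,26,26,\dots$. We call the internal degree \emph{weight}. We write $T^i(A,N)$ for cotangent cohomology with coefficients in $N$, and $T^i(A)_w$ for the weight $w$ part of $T^i(A,A)=H^i(L_A)$. For $i\ge1$ the space $T^i(A)$ is finite dimensional, because the singularity is isolated.

The main point is that, for a very general configuration and $i\ge1$, the space $T^i(A)$ is concentrated in weight $1-i$. We deduce this from two special configurations.

\subsection{The Petersen configuration}

Let $\Gamma$ be the Petersen graph, and let $N[v]$ consist of a vertex $v$ and its neighbours. The graph has $10$ vertices and $15$ edges; it is cubic, $3$-connected and of girth $5$. The complement of each $N[v]$ is a hexagon. Put
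\[ C=\K[x_v]/(x_v^2,\ x_ux_v\text{ for }uv\text{ not an edge}), \]
with one variable for each vertex. Its Hilbert function is $1,10,15$.

Quadratic monomial algebras are Koszul \cite{Fro}. So the minimal model of $C$ is the Chevalley--Eilenberg algebra of its Koszul dual graded Lie algebra $\pi$ \cite{Avr}. This Lie algebra has odd generators $y_v\in\pi_1$, with relations $[y_u,y_v]=0$ for the edges $uv$. It follows that $T^*(C)$ is the cohomology of
\begin{equation}\label{eq.complex}
C_0\otimes\pi\longrightarrow C_1\otimes\pi\longrightarrow C_2\otimes\pi,\qquad d=\sum x_v\otimes\ad y_v,
\end{equation}
where $C_j\otimes\pi_{i+1}$ contributes to $T^i(C)_{j-i-1}$.

\begin{lemma}\label{lem.petersen}
The complex \eqref{eq.complex} is exact at $C_0\otimes\pi$, and at $C_1\otimes\pi_k$ for $k\ge3$.
\end{lemma}

\begin{proof}
Both $\pi$ and its enveloping algebra $U$ are multigraded, with $y_v$ of multidegree $e_v$. By the Poincar\'e--Birkhoff--Witt theorem, $\pi$ is a multigraded direct summand of the adjoint module $U$. Up to signs, a basis of $U$ is given by words in the $y_v$, modulo commutation of letters joined by an edge.

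Call a vertex $v$ \emph{good} for a multidegree $\alpha\in\mathbb{Z}^{10}$ if $\supp\alpha\not\subset N[v]$, and \emph{bad} otherwise. Let $\sigma$ be a good vertex, or an edge with good ends, and let $U_\sigma$ be the subalgebra generated by its letters. Consider a word whose multidegree agrees with $\alpha$ outside $\sigma$. Each letter of $\sigma$ fails to commute with some letter of this word, so no occurrence of it can be moved to both ends. The word thus factors uniquely as $m_1wm_2$, where $m_1,m_2$ are monomials of $U_\sigma$ and $w$ is not divisible on either side by a letter of $\sigma$.

The span of these words is therefore a free $U_\sigma$-bimodule. Since $U_\sigma$ is a graded Hopf algebra, it is also free for the adjoint action. Now $U_\sigma$ is $\K[y_v]$ or the skew polynomial ring with $y_uy_v=-y_vy_u$. We deduce:
\begin{itemize}
\item[(a)] if $v$ is good for $\alpha$, then $\ad y_v$ is injective on $\pi_\alpha$;
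\item[(b)] if $uv$ is an edge with good ends, and $z_u\in\pi_{\alpha+e_u}$, $z_v\in\pi_{\alpha+e_v}$ satisfy $[y_u,z_v]+[y_v,z_u]=0$, then $z_u=[y_u,z]$ and $z_v=[y_v,z]$ for some $z\in\pi_\alpha$.
\end{itemize}
Every non-zero multidegree has a good vertex, so (a) gives exactness at $C_0\otimes\pi$.

Let $\sum x_v\otimes z_v$ be a multihomogeneous cocycle of $C_1\otimes\pi_k$, with $z_v\in\pi_{\alpha+e_v}$. Then $\alpha\neq0$, and $[y_u,z_v]+[y_v,z_u]=0$ on every edge. The set of bad vertices is $\bigcap_{w\in\supp\alpha}N[w]$. It equals $N[w]$ if $\supp\alpha=\{w\}$, and otherwise has at most two elements. In both cases the good vertices span a connected subgraph containing an edge. By (a), the elements $z$ given by (b) on its edges coincide. After subtracting a coboundary we may assume that $z_v=0$ for every good $v$.

Suppose that a bad vertex $v$ has two good neighbours $u,u'$. Then $[y_u,z_v]=[y_{u'},z_v]=0$. By (a), either $z_v=0$ or $\supp(\alpha+e_v)\subset N[u]\cap N[u']=\{v\}$. The only bad vertex without two good neighbours is $v=w$ in the case $\supp\alpha=\{w\}$, and then again $\supp(\alpha+e_v)=\{v\}$. Finally $\pi_{ke_v}=0$ for $k\ge3$, since one odd element generates a Lie algebra of dimension at most two. So all the $z_v$ vanish.
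\end{proof}

We pass from $C$ to a curve through a hyperplane section, as in \cite{AS}.

\begin{lemma}\label{lem.first}
There is a configuration in $\mathcal U$ such that $T^i(A)_w=0$ whenever $i\ge1$, $w\neq1-i$ and $(i,w)\neq(1,-1)$.
\end{lemma}

\begin{proof}
Take the $26$ points $e_0$, $e_0+e_v$ and $e_0+e_u+e_v$, for the vertices $v$ and the edges $uv$ of $\Gamma$. They satisfy $x_v(x_v-x_0)=0$, and $x_ux_v=0$ for non-edges. The element $x_0$ is not a zero divisor, and $A/(x_0)$ is a quotient of $C$ of length $26$. So $A/(x_0)=C$, and the configuration lies in $\mathcal U$.

By the transitivity sequence, $T^i(C)\to T^i(A,C)$ is surjective for $i\ge1$. By Lemma~\ref{lem.petersen}, $T^i(A,C)$ is concentrated in weight $1-i$ for $i\ge2$, and in weights $-1,0$ for $i=1$. Also $T^0(A,C)$ has weights at most $1$. Consider the exact sequences
\[ T^{i-1}(A,C)_{w+1}\to T^i(A)_w\xrightarrow{\,x_0\,}T^i(A)_{w+1}\to T^i(A,C)_{w+1}. \]
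The lowest weight space of $T^i(A)$ injects into $T^i(A,C)$, which gives the required lower bound on weights. The highest weight space $T^i(A)_w$ is a quotient of $T^{i-1}(A,C)_{w+1}$, so $w\le1-i$.
\end{proof}

\subsection{The Steiner configuration}

\begin{lemma}\label{lem.second}
There is a configuration in $\mathcal U$ such that $T^1(A)_{-1}=0$.
\end{lemma}

\begin{proof}
Take a Steiner triple system on $13$ points, and delete two points together with the $11$ triples meeting them. There remain $15$ triples $T$ on $11$ points, any two of which share at most one point. In $W=\K^{11}$ take as vectors $p_j$ the basis vectors $e_i$ and the sums $q_T=\sum_{i\in T}e_i$. Their squares are independent in $\Sym^2W$, so this configuration lies in $\mathcal U$.

Let $I$ be its ideal, and let $\varphi\in\Hom(I,A)$ have weight $-1$. On the line through $p_j$, the map $\varphi$ is differentiation along a constant vector $v_j\in W$, defined modulo $\K p_j$. These vectors determine $\varphi$. We must show that they can all be chosen equal.

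For every quadric in $I$, its image under $\varphi$ is a linear form. So each linear relation $\sum\rho_jp_j=0$ implies that $\sum\rho_jp_jv_j$ lies in the span of the $p_j^2$. In particular
\[ \omega_T=q_Tv_T-\sum_{i\in T}e_iv_i \]
lies in this span. Let $W_T$ be spanned by the $e_i$, $i\in T$. The image of $\omega_T$ in $\Sym^2(W/W_T)$ is zero. The images of the $e_k^2$, $k\notin T$, and of the $q_{T'}^2$, $T'\neq T$, are independent. So $\omega_T$ is a combination of $q_T^2$ and of the $e_i^2$, $i\in T$. Its component in $W_T\otimes(W/W_T)$ therefore vanishes, which gives
\[ v_i\equiv v_T\pmod{W_T},\qquad i\in T. \]

Fix an index $k$. Join two of the other ten points when they lie in a remaining triple that avoids $k$. Each of them has at least six neighbours, so this graph is connected. Hence the $k$-th coordinate of $v_i$ is the same for all $i\neq k$. After subtracting one vector from all the $v_j$, we have $v_i\in\K e_i$, and we may take $v_i=0$.

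Now $v_T=\sum_{i\in T}a_ie_i$, and $q_Tv_T$ is a combination of $q_T^2$ and of the $e_i^2$. So the three sums $a_i+a_{i'}$ are equal, and $v_T\in\K q_T$.
\end{proof}

\subsection{Formality}

Let $\mathfrak n$ be the product of $26$ copies of the Lie algebra $t^2\K[t]\de_t$, where $t^{w+1}\de_t$ has weight $w$.

\begin{theorem}\label{thm.lines}
There are integers $b_i$ such that, for every configuration outside a countable union of proper closed subsets of $\mathcal U$,
\[ L_A\simeq\K E\ltimes\Bigl(\mathfrak n\times\bigoplus_{i\ge1}\K^{b_i}[-i]\Bigr). \]
On the right the differential is zero, the last factor is abelian, $\K^{b_i}$ has weight $1-i$, and $E$ acts as multiplication by the weight. In particular there are uncountably many pairwise non-isomorphic connected reduced affine curves with quasi-isomorphic DG-Lie algebras.
\end{theorem}

\begin{proof}
Locally on the irreducible variety $\mathcal U$, choose a graded semifree resolution of the universal ring, with finitely many generators in each degree. Its derivations of a fixed weight, with values in the universal ring, form a complex of vector bundles compatible with base change. So each $\dim T^i(A)_w$ is upper semicontinuous. By Lemmas~\ref{lem.first} and \ref{lem.second}, for a very general configuration and $i\ge1$ the space $T^i(A)$ is concentrated in weight $1-i$, and has constant dimension $b_i$.

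There are no derivations of $A$ of negative weight. Those of weight zero are multiples of the Euler derivation $E$, since the points are general. In weights at least $2$ the ring $A$ equals its normalization, so the derivations of positive weight form $\mathfrak n$.

Let $R\to A$ be a graded semifree resolution with finitely many generators in each degree. Let $L$ be the DG-Lie algebra of finite sums of homogeneous derivations of $R$. Both $L$ and $\Der^*(R)$ map quasi-isomorphically to $\Der^*(R,A)$, so $L\simeq L_A$.

Give $L^i_w$ the \emph{level} $i+w$. The bracket adds levels, and the differential raises the level by one. The cohomology in levels at most $0$ is $\K E$, and $T=\bigoplus_{i\ge1}T^i(A)[-i]$ has level $1$. Choose a bigraded complement $V$ to the coboundaries in level $1$, and let $N$ be the sum of $V$ and of all levels at least $2$. Then $N$ is a DG-Lie subalgebra, and the inclusion $\K E\ltimes N\subset L$ is a quasi-isomorphism.

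The quotient of $N$ by the levels at least $2$ is $V$, with zero bracket and zero differential. A bigraded projection of $V$ onto its cocycles of positive cohomological degree thus gives a morphism from $N$ to the abelian DG-Lie algebra $T$. It induces the identity on $H^i$ for $i\ge1$.

Next, let $h$ be a linear form vanishing at none of the points. The ring $A[1/h]$ is smooth. So the DG-Lie algebra spanned by the homogeneous derivations of $R[1/h]$ has cohomology only in degree zero, equal to $\mathfrak w=(\K[t^{\pm1}]\de_t)^{26}$. By truncation it is quasi-isomorphic to $\mathfrak w$, compatibly with weights. Localization therefore gives a weight preserving $L_\infty$-morphism $N\to\mathfrak w$.

The $k$-th component of this morphism has cohomological degree $1-k$. It sends $k$ elements of level at least $1$ to an element of level at least $1$. So the morphism takes values in $\mathfrak n$, and it induces the identity of $H^0(N)=\mathfrak n$.

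Together the two morphisms give a weight preserving $L_\infty$-quasi-isomorphism $N\to\mathfrak n\times T$. The bar-cobar construction turns it into a chain of weight preserving quasi-isomorphisms. Adjoining $E$ to each term proves the formula.

An isomorphism between two such curves preserves the singular point, and its differential there is a projective equivalence of the configurations. Since $\dim\mathcal U=260$ and $\dim\mathrm{PGL}_{11}=120$, the very general configurations fall into uncountably many isomorphism classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} K. Altmann, J. Stevens: \emph{Cotangent cohomology of rational surface singularities.} Invent. Math. \textbf{138}, 163--181, 1999.

\bibitem{Avr} L. L. Avramov: \emph{Infinite free resolutions.} In: Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1--118, 1998.

\bibitem{BF} Y. Billig, V. Futorny: \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus.} J. Reine Angew. Math. \textbf{720}, 199--216, 2016.

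\bibitem{BV} W. Bruns, U. Vetter: \emph{Determinantal rings.} Lecture Notes in Math. \textbf{1327}, Springer, 1988.

\bibitem{dPGW} A. du Plessis, T. Gaffney, L. C. Wilson: \emph{Map-germs determined by their discriminants.} In: Stratifications, singularities and differential equations I, Travaux en Cours \textbf{54}, Hermann, 1997.

\bibitem{Fro} R. Fr\"oberg: \emph{Determination of a class of Poincar\'e series.} Math. Scand. \textbf{37}, 29--39, 1975.

\bibitem{GH} T. Gaffney, H. Hauser: \emph{Characterizing singularities of varieties and of mappings.} Invent. Math. \textbf{81}, 427--447, 1985.

\bibitem{GM} W. M. Goldman, J. J. Millson: \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds.} Publ. Math. IH\'ES \textbf{67}, 43--96, 1988.

\bibitem{Gra} J. Grabowski: \emph{Isomorphisms and ideals of the Lie algebras of vector fields.} Invent. Math. \textbf{50}, 13--33, 1978.

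\bibitem{HM} H. Hauser, G. M\"uller: \emph{On the Lie algebra $\Theta(X)$ of vector fields on a singularity.} J. Math. Sci. Univ. Tokyo \textbf{1}, 239--250, 1994.

\bibitem{Hin} V. Hinich: \emph{Deformations of homotopy algebras.} Comm. Algebra \textbf{32}, 473--494, 2004.

\bibitem{DAGX} J. Lurie: \emph{Derived algebraic geometry X: formal moduli problems.} Preprint, 2011.

\bibitem{HA} J. Lurie: \emph{Higher algebra.} 2017.

\bibitem{MM} M. Manetti, F. Meazzini: \emph{Formal deformation theory in left-proper model categories.} arXiv preprint, 2018.

\bibitem{MY} J. N. Mather, S. S.-T. Yau: \emph{Classification of isolated hypersurface singularities by their moduli algebras.} Invent. Math. \textbf{69}, 243--251, 1982.

\bibitem{Pin} H. Pinkham: \emph{Deformations of algebraic varieties with $G_m$ action.} Ast\'erisque \textbf{20}, 1974.

\bibitem{Pri} J. P. Pridham: \emph{Unifying derived deformation theories.} Adv. Math. \textbf{224}, 772--826, 2010.

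\bibitem{SP} M. E. Shanks, L. E. Pursell: \emph{The Lie algebra of a smooth manifold.} Proc. Amer. Math. Soc. \textbf{5}, 468--472, 1954.

\bibitem{Sie} T. Siebert: \emph{Lie algebras of derivations and affine algebraic geometry over fields of characteristic $0$.} Math. Ann. \textbf{305}, 271--286, 1996.

\bibitem{Skr} S. M. Skryabin: \emph{Regular Lie rings of derivations.} Vestnik Moskov. Univ. Ser. I Mat. Mekh., no. 3, 1988.

\bibitem{Ste} J. Stevens: \emph{Non-smoothable curve singularities.} arXiv:2504.00854.

\bibitem{Tou} J.-C. Tougeron: \emph{Id\'eaux de fonctions diff\'erentiables.} Springer, 1972.

\bibitem{Val} P. Valabrega: \emph{On the excellent property for power series rings over polynomial rings.} J. Math. Kyoto Univ. \textbf{15}, 387--395, 1975.

\bibitem{Wag} F. Wagemann: \emph{Deformations of Lie algebras of vector fields arising from families of schemes.} arXiv:0707.4054.

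\bibitem{Wir} K. Wirthm\"uller: \emph{Singularities determined by their discriminant.} Math. Ann. \textbf{252}, 237--245, 1980.

\bibitem{Yek} A. Yekutieli: \emph{MC elements in pronilpotent DG Lie algebras.} J. Pure Appl. Algebra \textbf{216}, 2338--2360, 2012.

\end{thebibliography}
\end{document}
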